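# A short proof of the Berman–Shany–Tamo theorem on subcodes of Reed–Solomon product codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman, Shany and Tamo constructed subcodes of the product of two $[n,r]$ Reed–Solomon codes, over a field of size $n^2$, with large minimum distance. The distance is optimal in dimensions $r^2-1$, $r^2-2$ and all dimensions up to $2r-1$. Their analysis rests on finding the degrees that occur in a certain space of polynomials, which they do by an indirect row-reduction argument. We write down a basis of that space from which the degrees can be read off. This gives a short, self-contained proof of their theorem, for the same codes and all parameters.

## 1. The theorem

### The codes

Let $F$ be a finite field. Let $f,g\in F[x]$ be additive (linearized) polynomials of degree $n>1$, each with $n$ distinct roots in $F$, such that
$$f+g=x.$$
Let $A$ be the set of roots of $f$ and $B$ the set of roots of $g$. This covers every pair $(f,g)$ allowed in [BST].

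For every prime power $n$ there is such a pair over $F=\mathbb F_{n^2}$. Following [BST], choose $\theta\in F\setminus\mathbb F_n$, put $\lambda=\theta^{n-1}\ne1$, and take
$$f=\frac{x^n-x}{\lambda-1},\qquad g=\frac{\lambda x-x^n}{\lambda-1},\qquad A=\mathbb F_n,\qquad B=\theta\,\mathbb F_n .$$

Fix $1\le r\le n$ and put $\delta=n-r+1$. The product code $P$ consists of the matrices $(s(a,b))_{a\in A,\,b\in B}$, where $s\in F[u,v]$ has degree less than $r$ in each variable. It has dimension $r^2$. Every nonzero row or column of a word of $P$ has weight at least $\delta$.

For $a\in A$ and $b\in B$, additivity gives $g(a+b)=g(a)=a-f(a)=a$, and similarly for $f$. So
$$g(a+b)=a,\qquad f(a+b)=b. \tag{1}$$
In particular, the $n^2$ sums $a+b$ are distinct. Let
$$V=\operatorname{span}_F\{g^if^j:0\le i,j<r\}\subseteq F[x].$$
By (1), the evaluation map $h\mapsto (h(a+b))_{a,b}$ sends $s(g,f)$ to $(s(a,b))_{a,b}$, so it maps $V$ onto $P$. Since $V$ is spanned by $r^2$ elements, this map is an isomorphism.

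Let $\partial_1<\dots<\partial_{r^2}$ be the degrees of the nonzero elements of $V$. For $1\le k\le r^2$, let $C_k\subseteq P$ be the image of $\{h\in V:\deg h\le\partial_k\}$. It has dimension $k$. Write $d_k$ for its minimum distance.

**Theorem (Berman–Shany–Tamo).**

**(a) Degrees.**
$$\{\partial_1,\dots,\partial_{r^2}\}=\{\,tn+\ell:\ t,\ell\in\mathbb Z_{\ge0},\ \ell+\lceil t/2\rceil\le r-1\,\}.$$

**(b) Main lower bound.** For every $1\le k\le r^2$,
$$d_k\ \ge\ \min_{\delta\le\mu,\nu\le n}\ \max\bigl\{\,n^2-\partial_k+(n-\mu)(n-\nu),\ \ \delta\mu,\ \ \delta\nu\,\bigr\},$$
where $\mu,\nu$ range over the integers.

**(c) Optimality.** We have
$$d_k=n^2-k+1-\Bigl\lfloor\frac{k-1}{r}\Bigr\rfloor(n-r)\qquad\text{for } k\le 2r-1,$$
and, if $r\ge2$,
$$d_{r^2-1}=\delta(\delta+1),\qquad d_{r^2-2}=\delta(\delta+2).$$
In each case, no linear subcode of the same dimension in a product of two linear codes of length $n$ and distance at least $\delta$ has larger minimum distance.

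In [BST], part (a) is Theorem 6, part (b) is Theorem 15, and part (c) is Corollaries 17 and 18 together with Proposition 19.

### Previous work

The only proof of this theorem that I know is the original one. It runs as follows.

- Part (a) takes up Appendix A of [BST]. The products $g^if^j$ are split into slices according to $i+j$, and the ranges $i+j<r$ and $i+j\ge r$ are treated separately. In the second range, a divisibility argument shows that a block of a coefficient matrix is invertible. The two resulting families of degrees are then reparametrized and merged.
- Part (b) counts roots with multiplicity, after showing that each crossing of a zero row with a zero column gives a double root.
- Part (c) solves the optimization in (b) separately for $k=r^2-1$ and $k=r^2-2$, and compares the answers with an erasure-pattern upper bound. For small $k$ it uses the bound of Kamath et al. [KPLK].

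Product codes with extra parities were studied earlier by Blaum and Hetzler [BH1, BH2]. They proved an upper bound on the distance and constructed codes meeting it in special cases with one, two and three extra parities.

### What is new

The codes and the theorem are due to [BST]. The contribution here is the proof.

1. **An explicit basis.** The main simplification is that the polynomials
$$x^\ell\, g^{\lceil t/2\rceil}f^{\lfloor t/2\rfloor},\qquad \ell+\lceil t/2\rceil\le r-1,$$
form a basis of $V$ with distinct degrees. Checking this takes a few lines and replaces all of Appendix A of [BST]. It also gives a generator matrix for every $C_k$ without row reduction. The basis is a two-sided analogue of the basis $x^\ell g^t$ of Tamo and Barg [TB].
2. **No multiplicities.** As in [BST], zero rows and columns give factors of the polynomial. Dividing these factors out reduces (b) to the ordinary bound on the number of roots.
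3. **One upper bound for all cases.** The exponents of the $k$-th basis element tell us which zero pattern to use in a Singleton argument. The resulting bound handles all of (c). It also shows, for every $k$, that $C_k$ is within $\lfloor t^2/4\rfloor$ of the optimal distance, where $t=\lfloor\partial_k/n\rfloor$.

No result from the cited papers is used in the proofs.

## 2. The degrees and the main lower bound

**Proof of (a).** For $t,\ell\ge0$ with $\ell+\lceil t/2\rceil\le r-1$, put
$$p_{t,\ell}=x^\ell g^{\lceil t/2\rceil}f^{\lfloor t/2\rfloor}=(g+f)^\ell\, g^{\lceil t/2\rceil}f^{\lfloor t/2\rfloor}.$$
When the right side is expanded, the exponents of $g$ and $f$ are at most $\ell+\lceil t/2\rceil<r$. So $p_{t,\ell}\in V$. Its degree is $tn+\ell$, and these degrees are distinct because $\ell<n$.

Exactly $2m+1$ pairs satisfy $\ell+\lceil t/2\rceil=m$, one for each $t=0,\dots,2m$. So there are $1+3+\dots+(2r-1)=r^2$ polynomials $p_{t,\ell}$. They therefore form a basis of $V$ with distinct degrees, and every nonzero element of $V$ has the degree of one of them. ∎

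For example, when $r=3$ the basis is
$$1,\ x,\ x^2,\quad g,\ xg,\quad gf,\ xgf,\quad g^2f,\quad g^2f^2 .$$
In general, $C_k$ is spanned by the first $k$ of the matrices $\bigl((a+b)^\ell a^{\lceil t/2\rceil}b^{\lfloor t/2\rfloor}\bigr)_{a,b}$, in lexicographic order of $(t,\ell)$.

**Proof of (b).** Take a nonzero word $(s(a,b))_{a,b}$ of $C_k$, of weight $w$. Then $h=s(g,f)$ is nonzero and has degree at most $\partial_k$. Let $A'\subseteq A$ and $B'\subseteq B$ index the nonzero rows and columns, and put $\mu=|A'|$ and $\nu=|B'|$. Each nonzero row or column has weight at least $\delta$, so
$$\mu,\nu\ge\delta,\qquad w\ge\delta\mu,\qquad w\ge\delta\nu .$$

If $a\in A\setminus A'$, then $s(a,v)$ has $n$ roots and degree less than $n$. So it is zero, and $u-a$ divides $s$. Likewise $v-b$ divides $s$ for $b\in B\setminus B'$. These are distinct irreducible factors, so their product divides $s$. Substituting $(u,v)=(g,f)$ gives
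$$h=h_0\prod_{a\in A\setminus A'}(g-a)\prod_{b\in B\setminus B'}(f-b),\qquad 0\le\deg h_0\le\partial_k-n(2n-\mu-\nu).$$
By (1), neither product vanishes at any of the $\mu\nu$ points of $A'+B'$. Hence
$$w\ \ge\ \mu\nu-\deg h_0\ \ge\ n^2-\partial_k+(n-\mu)(n-\nu).\qquad∎$$

## 3. Optimality

Call a linear code of $n\times n$ matrices, over any field, *admissible* if every nonzero row and column of every word has weight at least $\delta$. All the subcodes in (c), including $C_k$, are admissible.

The following lemma is the usual Singleton argument. Bounds of this kind appear in [BH2, Theorem 26] and [BST, Proposition 11], and I claim no novelty for it.

**Lemma.** Let $C$ be admissible, of dimension $1\le k\le r^2$ and minimum distance $d$. Suppose that $k-1=r(i+j)-ij+\ell$ for integers $0\le i,j\le r$ and $\ell\ge0$. Then
$$d\le(n-i)(n-j)-\ell .$$

**Proof.** In the top left $r\times r$ corner, the first $i$ rows and first $j$ columns cover $r(i+j)-ij$ cells. Add $\ell$ other cells of the corner. Some nonzero word of $C$ vanishes on these $k-1$ cells. Each of its first $i$ rows and first $j$ columns has at least $r$ zeros, and so is entirely zero. The word has $\ell$ further zeros outside these rows and columns. ∎

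Now write $\partial_k=tn+\ell$ as in (a), and put
$$i=\lceil t/2\rceil,\qquad j=\lfloor t/2\rfloor .$$
Then $i+j=t$ and $ij=\lfloor t^2/4\rfloor$. Counting the degrees below $\partial_k$ gives
$$k-1=\sum_{\tau=0}^{t-1}\bigl(r-\lceil\tau/2\rceil\bigr)+\ell=rt-ij+\ell, \tag{2}$$
because $\lceil\tau/2\rceil=\lfloor(\tau+1)^2/4\rfloor-\lfloor\tau^2/4\rfloor$. By the lemma, every admissible code of dimension $k$ has distance at most
$$U_k:=(n-i)(n-j)-\ell=n^2-\partial_k+ij .$$
Since (b) gives $d_k\ge n^2-\partial_k$, we obtain, for every $k$,
$$U_k-\lfloor t^2/4\rfloor\ \le\ d_k\ \le\ U_k. \tag{3}$$

**Proof of (c).** It suffices to show that $d_k=U_k$ in the stated cases, and to evaluate $U_k$.

If $k\le2r-1$, then $t\le1$, so $d_k=U_k$ by (3). Here (2) reads $k-1=rt+\ell$. Thus $t=\lfloor (k-1)/r\rfloor$ and $U_k=n^2-k+1-t(n-r)$.

For the two large dimensions, the largest degree in (a) has $(t,\ell)=(2r-2,0)$, and the next two give:

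| $k$ | $(t,\ell)$ | $(n-i,\ n-j)$ | $U_k$ |
|---|---|---|---|
| $r^2-1$ | $(2r-3,\ 0)$ | $(\delta,\ \delta+1)$ | $\delta(\delta+1)$ |
| $r^2-2$ | $(2r-4,\ 1)$ | $(\delta+1,\ \delta+1)$ | $\delta(\delta+2)$ |

In both cases $U_k=\delta(n-i+1)$. Now apply (b). If $\mu$ or $\nu$ exceeds $n-i$, then $\delta\mu$ or $\delta\nu$ is at least $U_k$. Otherwise $(n-\mu)(n-\nu)\ge i^2\ge ij$, so the first term of the maximum is at least $U_k$. Hence $d_k=U_k$. ∎

This completes the proof of the theorem.

## 4. A by-product: near-optimality

Corollary 21 of [BST] shows that $d_k$ is at least $90\%$ of the upper bound $\bigl(n-r+\lceil\sqrt{r^2-k+1}\,\rceil\bigr)^2$. It assumes that $n\ge2r$, $k\le0.33r^2$ and $n\ge32$, and that $k$ is the largest dimension with its value of $t$. Inequality (3) gives a stronger conclusion without the last two hypotheses.

**Corollary.** If $n\ge2r$ and $k\le0.33r^2$, then $d_k\ge0.99\,U_k$. In particular, $d_k$ is at least $99\%$ of the distance of any admissible code of dimension $k$.

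**Proof.** Put $\rho=\sqrt{r^2-k+1}$. By (2) and the AM–GM inequality,
$$\rho^2=(r-i)(r-j)-\ell\le(r-t/2)^2 .$$
Hence $t/2\le r-\rho$, and
$$U_k=(n-r)^2+(n-r)(2r-t)+\rho^2\ \ge\ (n-r+\rho)^2 .$$
Since $\rho^2>0.67r^2>(9r/11)^2$, we have $r-\rho<2r/11$ and $n-r+\rho>20r/11$. So $t^2/4<U_k/100$, and (3) finishes the proof. ∎

This contains the original statement. If also $n\ge32$, then $n-r+\rho>10n/11>29$. Therefore $(n-r+\lceil\rho\rceil)^2<(30/29)^2U_k<1.1\,U_k$, and $d_k\ge0.9\,(n-r+\lceil\rho\rceil)^2$.

## References

[BST] A. Berman, Y. Shany and I. Tamo, *Codes with large minimum distance in product codes: explicit constructions and bounds*, arXiv:2604.15080, 2026.

[BH1] M. Blaum and S. Hetzler, *Generalized and extended product codes*, arXiv:1610.04273, 2016.

[BH2] M. Blaum and S. Hetzler, *Extended product and integrated interleaved codes*, arXiv:1712.08566, 2017.

[KPLK] G. M. Kamath, N. Prakash, V. Lalitha and P. V. Kumar, *Codes with local regeneration and erasure correction*, IEEE Trans. Inform. Theory 60 (2014), 4637–4660.

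[TB] I. Tamo and A. Barg, *A family of optimal locally recoverable codes*, IEEE Trans. Inform. Theory 60 (2014), 4661–4676.
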